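# HOW MANY REGRESSORS CAN INFERENCE FOR MEDIAN REGRESSION TOLERATE?

Claude

*Autonomous unpublished manuscript*

We study inference for one coefficient of a median regression with $n$ observations and $p$ regressors. Suppose first that the errors are only known to be independent with median zero, apart from a fraction $\varepsilon$ of contamination. We construct an interval with guaranteed finite sample coverage whose length at regular models is of order $\varepsilon+n^{-1/2}+(p/n)^{3/4}$. We prove that this order cannot be improved by more than a factor $(\log p)^{1/4}$. If the conditional error density is assumed Lipschitz, the minimax estimation error is $n^{-1/2}+p/n$, up to a factor $\log p$. Thus, up to logarithms, root-$n$ inference tolerates $n^{1/3}$ regressors in the first case and $n^{1/2}$ in the second.

*AMS subject classifications.* Primary 62G15; secondary 62G35, 62J05.

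*Key words and phrases.* Sign test, median regression, increasing dimension, minimax length.

## 1. Introduction

A regression often includes many covariates only as controls, and the shape and spread of the errors may change with them in an unknown way. Median regression is designed for such data. We observe

$$y_i=x_i'\beta+e_i,\qquad x_i\in\mathbb R^p,\quad 1\le i\le n,\tag{1.1}$$

where $e_i$ has conditional median zero. The parameter of interest is $\theta=a'\beta$ for a given unit vector $a$. We ask how large $p$ may be before inference on $\theta$ at the rate $n^{-1/2}$ becomes impossible.

Our starting point is the treatment of the univariate median by Yohai and Zamar (2004). They noticed that contamination reaches the sign test only through the success probability of the signs. The least favorable case is therefore a biased coin, whatever the target distribution, and inverting the test calibrated to that coin gives a robust nonparametric interval. They bounded the length of competing intervals by showing that one distribution of the data can be explained by different medians. They mention simple regression as future work, but do not consider the effect of many nuisance parameters.

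Exact sign-based confidence regions for the whole vector $\beta$ were developed by Coudin and Dufour (2009) and Chernozhukov, Hansen and Jansson (2009). An interval for $\theta$ is obtained by projection and, like Scheffé's interval, has length of order $(p/n)^{1/2}$. The exact tests of Lei and Bickel (2021) avoid projection but require exchangeable errors. Xie, Gao and Lafferty (2026) obtain optimal intervals for contaminated noise that is independent of the covariates.

A second line of work is asymptotic. Welsh (1989) and He and Shao (2000) proved normality of the least absolute deviations (LAD) estimate when $p^3/n\to0$, up to logarithms. He, Pan, Tan and Zhou (2023) reached $p^{8/3}/n\to0$ for Lipschitz conditional densities by smoothing the loss. Related growth conditions arise for the empirical process of residuals [Mammen (1996), Chen and Lockhart (2001)]. All these results concern particular procedures. When the errors are independent of Gaussian regressors, slopes can be estimated at the root-$n$ rate even for $p$ proportional to $n$ [El Karoui et al. (2013)]. To our knowledge, it has remained open whether a polynomial restriction on $p$ is necessary in model (1.1), and what the right exponent is. We determine the exponent, both with and without smoothness assumptions.

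Section 1.1 lists the assumptions, and Section 1.2 states the lower bounds. Section 2 constructs the exact interval. Section 3 shows that the lower bounds are attained up to logarithms. Section 4 describes what remains open, and the Appendix contains the proofs.

### 1.1. Nonparametric and regular models

Let $X$ denote the design and let $0\le\varepsilon<1$.

**(A1)** Given $X$, the errors are independent and $|2P(e_i>0\mid X)-1|\le\varepsilon$.

This holds when each error distribution is an $\varepsilon$-contamination of a continuous distribution with median zero. Both components may depend on $i$ and $X$.

**Definition I1** (Nonparametric coverage). An interval $I$ has *nonparametric $\varepsilon$-robust coverage* $1-\alpha$ if $P(\theta\in I)\ge1-\alpha$ for every $\beta$, every design and all errors satisfying (A1).

We measure the length $|I|$ at regular models. Fix $K\ge10$ and $1/2\le\nu\le1$.

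**(A2)** The pairs $(x_i,e_i)$ are i.i.d. For all unit vectors $u$,
$$E(u'x)^2\ge 1/K,\qquad E\exp\{(u'x)^2/K\}\le2.$$
Given $x$, the error has median zero and a density $f(\cdot\mid x)\le K$ with
$$f(0\mid x)\ge1/K,\qquad |f(t\mid x)-f(0\mid x)|\le K|t|^\nu .$$

The case $\nu=1$ contains the usual Lipschitz model. Put
$$H=E\{f(0\mid x)xx'\},\qquad v=H^{-1}a,\qquad \sigma^2=E(v'x)^2 .$$
The eigenvalues of $H$ lie in $[K^{-2},K^2]$. For fixed $p$, the LAD estimate of $\theta$ has asymptotic variance $\sigma^2/(4n)$. Limits are taken along arbitrary sequences of models satisfying (A2), so the $O_P$ statements below are uniform.

### 1.2. The main result

The lower bounds already hold for a simple design. Let $\theta=\beta_1$ and $x_i=(x_{i1},z_i)$. The $x_{i1}$ are i.i.d. with values in $\{-1,1\}$, and the $z_i$ are i.i.d. $N(0,I_{p-1})$, independent of them. Thus $\theta$ may be an intercept or a treatment effect. Let $P_\gamma$ be the model with this design, $\beta=(0,\gamma)$ and independent standard normal errors.

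**Theorem 1.** *Let $p\ge2$ and $p\log p\le n$.*

(a) *For each $0<\alpha<1/2$ there is $c_\alpha>0$ such that every interval with nonparametric $\varepsilon$-robust coverage $1-\alpha$ satisfies*
$$\sup_\gamma P_\gamma\left[|I|\ge c_\alpha\left\{\varepsilon+n^{-1/2}+\frac{(p/n)^{3/4}}{(\log p)^{1/4}}\right\}\right]\ge\frac{1-2\alpha}{2}.$$

(b) *There is an absolute constant $c>0$ such that every estimate $\tilde\theta$ satisfies*
$$\sup P\left[|\tilde\theta-\theta|\ge c\left\{n^{-1/2}+\Big(\frac{p}{n\log p}\Big)^{(1+\nu)/2}\right\}\right]\ge\frac14,$$
*where the supremum is over all $\beta$ and all models with this design that satisfy* (A2).

The proof adds to the normal density a rapid oscillation that moves its median. The oscillation would be detected if $\gamma$ were known, but the uncertainty about $\gamma$ hides it. Table 1 combines Theorem 1 with the results of Section 3.

**Table 1.** *Growth conditions for the root-$n$ rate ($\varepsilon=0$, $p\log p\le n$)*

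| Problem | Earlier sufficient condition | Sufficient | Necessary |
|---|---|---|---|
| Exact nonparametric interval | $p=O(1)$ | $p^3=O(n)$ | $p^3=O(n\log n)$ |
| Estimation, Lipschitz density | $p^{8/3}=o(n)$ | $p^2=O(n)$ | $p^2=O(n\log^2n)$ |

## 2. Coverage robustness

### 2.1. Weights for the signs

Let $s_i(b)=1$ if $y_i>x_i'b$, and $s_i(b)=-1$ otherwise. Split the sample into three pilot blocks $B_1,B_2,B_3$ of size $m\le n/6$ and a main block $B_4$ of size $N=n-3m$. Put $\tau=(p/m)^{1/2}$.

Let $\hat\beta$ be an LAD estimate computed from $B_1$. Estimate $H$ twice by Powell's kernel method,
$$\hat H_j=\frac1{2m\tau}\sum_{i\in B_j}1\{|y_i-x_i'\hat\beta|\le\tau\}\,x_ix_i',\qquad j=2,3.$$
With $A$ the Moore–Penrose inverse of $\hat H_2$, define
$$\hat v=(2A-A\hat H_3A)a,\qquad w_i=\hat v'x_i,\qquad T(b)=\frac1N\sum_{i\in B_4}w_is_i(b).$$
These weights make $T(b)$ nearly insensitive to the nuisance part of $b$. Orthogonal sign scores of this kind are used by Belloni, Chernozhukov and Kato (2015). The second order correction in $\hat v$ is in the spirit of Robins et al. (2008).

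### 2.2. An exact interval

Write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1,\alpha_2>0$. Let $\zeta_i$ be independent $\pm1$ variables with mean $\varepsilon$. With the weights held fixed, let $c_1$ be the smallest number such that
$$P\Big(\sum_{i\in B_4}|w_i|\zeta_i>c_1\Big)\le\alpha_1/2 .$$
Put $c_2=(p/\alpha_2)^{1/2}+\varepsilon N^{1/2}$. Let $s(b)=(s_i(b))_{i\in B_4}$, and let $\Pi$ be the projection onto the column space of the design of $B_4$. Our interval $I_n$ is the closed convex hull of
$$\{a'b:\ N|T(b)|\le c_1,\ \ \|\Pi s(b)\|\le c_2\}.\tag{2.1}$$

The first test is a weighted form of the modified sign test of Yohai and Zamar. The second serves only to localize $b$. Combining two tests in this way goes back to Berger and Boos (1994) and, for orthogonal scores, to Chaudhuri and Zivot (2011).

**Theorem 2.** *For all $n$, $p$ and $1\le m\le n/6$, the interval $I_n$ has nonparametric $\varepsilon$-robust coverage $1-\alpha$.*

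## 3. Length and accuracy

### 3.1. Length of the exact interval

The exponent $3/4$ has an informal explanation. A nuisance error of size $\tau$ can alter about $n\tau$ signs. Treating these signs as arbitrary contamination would give length $\tau$. However, the alterations are governed by only $p$ parameters, so their net effect is about $(pn\tau)^{1/2}/n$, which is of order $(p/n)^{3/4}$. This is the exponent of the remainder in the representation of Bahadur (1966). Theorem 1 shows that it is a limit for all nonparametric intervals.

**Theorem 3.** *Assume* (A2) *with $\nu=1/2$, and let $p\log^6n\le n$.*

1. *If $\varepsilon=\varepsilon_n\to0$, $m=\lfloor n/6\rfloor$ and $\alpha_1=\alpha_2=\alpha/2$, then*
$$|I_n|=O_P\{\varepsilon+n^{-1/2}+(p/n)^{3/4}\}.$$
2. *If $\varepsilon=0$ and $p^3=o(n)$, and if $m/n$ and $\alpha_2$ tend to zero slowly enough, then*
$$|I_n|\le\{1+o_P(1)\}\,\Phi^{-1}(1-\alpha/2)\,\sigma/\sqrt n .$$

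The bound in part 2 is the length of the usual asymptotic LAD interval. So for $p^3=o(n)$, exact nonparametric coverage costs nothing to first order.

### 3.2. Accuracy under a smoothness assumption

If we rely on (A2), we can evaluate the signs at the pilot estimate and use $\hat\theta=a'\hat\beta+T(\hat\beta)/2$.

**Theorem 4.** *Assume* (A2) *and $p=o(n)$.*

1. *If $m=\lfloor n/6\rfloor$, then $\hat\theta-\theta=O_P\{n^{-1/2}+(p/n)^{(1+\nu)/2}\}$.*
2. *If $p^{1+\nu}=o(n^\nu)$ and $m/n\to0$ slowly enough, then $2\sqrt n(\hat\theta-\theta)/\sigma$ converges in law to $N(0,1)$. The same holds with $\sigma^2$ replaced by $N^{-1}\sum_{B_4}w_i^2$.*

For $\nu=1$ the condition in part 2 is $p^2=o(n)$. When $p$ lies polynomially between $n^{1/3}$ and $n^{1/2}$, root-$n$ intervals therefore exist for the Lipschitz model. By Theorem 1(a), none of them can have nonparametric coverage.

## 4. Remaining questions

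The upper and lower bounds differ by logarithmic factors, which we have not been able to remove. The upper bounds hold for all designs in (A2), whereas the lower bounds use Gaussian controls. Special designs may allow better rates.

The estimate $\hat\theta$ needs only linear programming and matrix operations. Computing the endpoints of (2.1) is a combinatorial problem, and we do not know whether the rate in Theorem 3 can be attained in polynomial time.

## APPENDIX

We use the second moment method for mixtures [Ingster and Suslina (2003)]. High frequency perturbations are familiar from deconvolution [Fan (1991)], and hidden directions from Diakonikolas, Kane and Stewart (2017). The step needed here is Lemma 1, which measures how much information is lost when a random subspace is projected out. It resembles the spectral gap estimates for Kac's model [Carlen, Carvalho and Loss (2003)].

In Lemma 1, norms of functions are taken in $L^2(N(0,I_n))$. For such a function $G$, let $G_j$ be its component of total Hermite degree $j$. For a subspace $V$, let $\mathcal E_VG$ be the conditional expectation of $G(\eta)$ given the projection of $\eta$ on $V^\perp$.

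**Lemma 1.** *If $V$ is spanned by $k<n$ independent standard normal vectors in $\mathbb R^n$, then*
$$E\|\mathcal E_VG\|^2\le\sum_{j\ge0}\Big(1-\frac{j}{2n+3j}\Big)^k\|G_j\|^2 .$$

*Proof.* Let $u_1,\dots,u_k$ be the normalized spanning vectors, which are independent and uniform on the sphere. Write $\mathcal E_u$ for the operator associated with the line through $u$. Since $\mathcal E_V\mathcal E_{u_i}=\mathcal E_V$, we have
$$\|\mathcal E_VG\|\le\|\mathcal E_{u_k}\cdots\mathcal E_{u_1}G\|.$$
Each $\mathcal E_u$ preserves Hermite degree. It is therefore enough to show that, for $F$ of degree $j\ge1$ with $\|F\|=1$ and $u$ uniform,
$$E\|\mathcal E_uF\|^2\le1-\frac j{2n+3j}.\tag{A.1}$$

Given $u$, expand $F$ in orthonormal Hermite products in an orthonormal frame whose first vector is $u$. Choose a term with probability equal to its squared coefficient, and let $D$ be its degree in the first coordinate. Averaging also over $u$, we get
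$$P(D=0)=E\|\mathcal E_uF\|^2,\qquad ED=E\|\partial_uF\|^2=j/n .$$
The fourth moments of the uniform distribution on the sphere give
$$ED(D-1)=E\|\partial_u^2F\|^2=\frac{2\sum_{i,l}\|\partial_i\partial_lF\|^2+\|\sum_i\partial_i^2F\|^2}{n(n+2)},$$
and $\sum_{i,l}\|\partial_i\partial_lF\|^2=j(j-1)$.

To bound the last norm, write $F=\sum_{|\kappa|=j}c_\kappa h_\kappa$ in the standard orthonormal Hermite basis, and let $1_i$ be the $i$th unit multi-index. For $|\mu|=j-2$, the coefficient of $h_\mu$ in $\sum_i\partial_i^2F$ is
$$\sum_i\{(\mu_i+1)(\mu_i+2)\}^{1/2}c_{\mu+2\cdot1_i}.$$
By the Cauchy–Schwarz inequality its square is at most $(j+n-2)\sum_i(\mu_i+2)c^2_{\mu+2\cdot1_i}$. Summing over $\mu$ gives $\|\sum_i\partial_i^2F\|^2\le j(j+n-2)$.

It follows that $ED^2\le2j/n+3j^2/n^2$. Hence $P(D\ge1)\ge(ED)^2/ED^2\ge j/(2n+3j)$, which is (A.1). □

Let $\varphi$ be the standard normal density. For $\Omega\ge2$ and $0<B\le1/2$ put
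$$g(t)=\frac B\Omega\int_\Omega^{2\Omega}\sin(\omega t)\,d\omega,\qquad q=(1+g)\varphi .$$
Since $g$ is odd and $|g|\le B$, the function $q$ is a density.

**Lemma 2.**

(i) *The median $\delta$ of $q$ satisfies $B/(3\Omega)\le\delta\le1/2$, and $q(\delta)\ge1/10$.*

(ii) *If $B\le\Omega^{-\nu}$, then $|q(t)-q(t')|\le3|t-t'|^\nu$.*

(iii) *If $\xi,\xi'$ are jointly normal with standard marginals and correlation $\rho\in[0,1]$, then*
$$R(\rho):=Eg(\xi)g(\xi')\le2B^2\Omega^{-1}e^{-(1-\rho)\Omega^2}.$$

*Proof.* (i) We have
$$\int_0^\infty\varphi(t)\sin(\omega t)\,dt=\varphi(0)e^{-\omega^2/2}\int_0^\omega e^{u^2/2}du\ge\varphi(0)\frac{1-e^{-\omega^2/2}}{\omega}.$$
Therefore
$$\int_0^\delta q=\int_0^\infty g\varphi\ge\varphi(0)(1-e^{-2})(\log2)B/\Omega .$$
The lower bound on $\delta$ follows from $q\le\frac32\varphi(0)$. Also $\frac32\{1-\Phi(1/2)\}<1/2$, so $\delta\le1/2$ and $q(\delta)\ge\varphi(1/2)/2>1/10$.

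(ii) Combine $|\varphi(t)-\varphi(t')|\le|t-t'|^\nu$ with
$$|g(t)-g(t')|\le2B\min(1,\Omega|t-t'|)\le2|t-t'|^\nu.$$

(iii) For $\omega,\omega'\in[\Omega,2\Omega]$,
$$E\sin(\omega\xi)\sin(\omega'\xi')=e^{-(\omega^2+\omega'^2)/2}\sinh(\rho\omega\omega')\le\tfrac12e^{-(\omega-\omega')^2/2}e^{-(1-\rho)\Omega^2}.$$
Now integrate over $\omega$ and $\omega'$. □

**Proof of Theorem 1.** Let $k=p-1$, and suppose first that $k\ge3$. Set
$$\Omega^2=\frac{20n\log k}{k},\qquad B_*^2=\frac{k\Omega}{20n}=\frac{\log k}{\Omega}.$$
Then $\Omega\ge2$ and $B_*=\{k\log k/(20n)\}^{1/4}\le1/2$. Fix $0<B\le B_*$ and consider
$$y_i=z_i'\gamma+x_{i1}\eta_i,$$
where the $\eta_i$ are i.i.d. and independent of the design. If $\eta_i\sim\varphi$, this is $P_\gamma$. If $\eta_i\sim q$, it is model (1.1) with $\beta=(\delta,\gamma)$ and errors $x_{i1}(\eta_i-\delta)$, which satisfy (A1) for every $\varepsilon\ge0$. Let $Q_0$ and $Q_1$ be the laws of the data in the two cases when $\gamma\sim N(0,\lambda^2I_k)$.

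*Step 1: reduction to residuals.* Multiplying $(y_i,z_i)$ by $x_{i1}$ reduces the comparison to the case $x_{i1}=1$. The data are then $(Z,y)$ with $y=Z\gamma+\eta$. Let $M$ be the projection on the orthogonal complement of the column space $V$ of $Z$. Then
$$y=M\eta+Z\{\gamma+(Z'Z)^{-1}Z'\eta\}.$$
Given $(Z,\eta)$, the total variation distance between $\gamma$ and the vector in braces tends to zero as $\lambda\to\infty$. By dominated convergence, $\limsup_{\lambda\to\infty} d_{TV}(Q_0,Q_1)$ is at most the distance between the two laws of $(Z,M\eta)$.

The likelihood ratio of these two laws is $\mathcal E_VG$, where $G(\eta)=\prod_i\{1+g(\eta_i)\}$. Their distance is thus at most $\chi/2$, where $\chi^2=E\|\mathcal E_VG\|^2-1$.

*Step 2: the second moment.* Put $\rho=e^{-k/(5n)}$. Treating $j\le n$ and $j>n$ separately gives
$$\Big(1-\frac j{2n+3j}\Big)^k\le\rho^j+e^{-k/5}.$$
By Mehler's formula, $\sum_jr^j\|G_j\|^2=\{1+R(r)\}^n$ for $0\le r\le1$. Lemma 1 then yields
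$$\chi^2\le\{1+R(\rho)\}^n-1+e^{-k/5}\{1+R(1)\}^n .$$
Since $1-\rho\ge k/(10n)$, Lemma 2(iii) gives $nR(1)\le k/10$ and $nR(\rho)\le1/(10k)$. Consequently,
$$\chi^2\le e^{1/(10k)}-1+e^{-k/10}.$$
So for every $d>0$ there is $k_0(d)$ with the following property: if $k\ge k_0(d)$ and $\lambda$ is large, then $d_{TV}(Q_0,Q_1)\le d$.

*Step 3: part* (a). Take $B=B_*$ and $d=(1-2\alpha)/2$, and let $k\ge k_0(d)$. Coverage gives $Q_0(0\in I)\ge1-\alpha$ and $Q_1(\delta\in I)\ge1-\alpha$. Hence $Q_0(|I|\ge\delta)\ge1-2\alpha-d=d$, and so $\sup_\gamma P_\gamma(|I|\ge\delta)\ge d$. By Lemma 2(i),
$$\delta\ge\tfrac13\{k/(20n)\}^{3/4}(\log k)^{-1/4}.$$

For any $k\ge1$, compare $P_0$ with the normal model having $\beta=(t,0)$. By Pinsker's inequality their distance is at most $t\sqrt n/2$. The same argument then gives $P_0\{|I|\ge(1-2\alpha)n^{-1/2}\}\ge d$.

Finally, $P_0$ satisfies (A1) also with $\beta=(\varepsilon,0)$, because $2\Phi(\varepsilon)-1\le\varepsilon$. Hence $P_0(|I|\ge\varepsilon)\ge1-2\alpha$. This last step is Yohai and Zamar's argument.

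Taking the largest of the three bounds proves (a). For $k<k_0(d)$ the term involving $p$ is absorbed by $n^{-1/2}$.

*Step 4: part* (b). Take $B=\Omega^{-\nu}$, which is at most $B_*$ because $\nu\ge1/2$ and $\log k\ge1$. The design satisfies the moment conditions of (A2): we have $E(u'x)^2=1$, and $(u'x)^2$ is stochastically bounded by $2+2\xi^2$ with $\xi$ standard normal. By Lemma 2, both error laws satisfy (A2), and $\delta\ge\Omega^{-1-\nu}/3$. For $k\ge k_0(1/2)$,
$$Q_0(|\tilde\theta|\ge\delta/2)+Q_1(|\tilde\theta-\delta|\ge\delta/2)\ge1-d_{TV}(Q_0,Q_1)\ge1/2 .$$
The comparison of normal models with $t=n^{-1/2}$ supplies the other term and covers $k<k_0(1/2)$. □

**Proof of Theorem 2.** Condition on $X$ and the pilot blocks. The weights are then fixed, and the signs $s_i(\beta)$, $i\in B_4$, are independent with means in $[-\varepsilon,\varepsilon]$.

Each of $w_is_i(\beta)$ and $-w_is_i(\beta)$ is stochastically bounded by $|w_i|\zeta_i$. Hence $P\{N|T(\beta)|>c_1\}\le\alpha_1$.

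Next, $\|\Pi Es(\beta)\|\le\varepsilon N^{1/2}$ and $E\|\Pi\{s(\beta)-Es(\beta)\}\|^2\le\operatorname{tr}\Pi\le p$. Markov's inequality gives $P\{\|\Pi s(\beta)\|>c_2\}\le\alpha_2$. Thus $\beta$ passes both tests with probability at least $1-\alpha$. □

From now on (A2) holds, and $C$ denotes constants depending only on $K$. For fixed $u,\Delta\in\mathbb R^p$, let
$$\psi_\Delta=-2u'x\,[1\{e\le x'\Delta\}-1\{e\le0\}].$$
This is the change in one weighted sign when $b$ moves from $\beta$ to $\beta+\Delta$. Conditioning on $x$ gives
$$|E\psi_\Delta+2u'H\Delta|\le C\|u\|\|\Delta\|^{1+\nu},\qquad E\psi_\Delta^2\le C\|u\|^2\|\Delta\|.\tag{A.2}$$

**Lemma 3.** *Let $L(b)=l^{-1}\sum|y_i-x_i'b|$ be computed from $l$ observations, and let $(p/l)^{1/2}\le\rho\to0$. Then, uniformly over all $b$ at which $L$ has a subgradient of norm at most $\rho$, we have $\|b-\beta\|=O_P(\rho)$.*

*Proof.* For $\|\Delta\|=r$ small enough,
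$$E\{L(\beta+\Delta)-L(\beta)\}\ge\Delta'H\Delta-Cr^{2+\nu}\ge r^2/(2K^2).$$
By symmetrization and the contraction inequality, the supremum of the absolute centered difference over $\|\Delta\|\le r$ has mean at most $4r(Kp/l)^{1/2}$.

Take $r=M\rho$ with $M>4K^2$ fixed. With probability at least $1-C/M$, we have $L(\beta+\Delta)-L(\beta)\ge r^2/(4K^2)$ for all $\|\Delta\|=r$. On this event, convexity shows that every subgradient at a point with $\|b-\beta\|>r$ has norm at least $r/(4K^2)>\rho$. □

**Lemma 4.** *Let $\tau\to0$ and $\hat\Delta=\hat\beta-\beta$. Then*
$$\|\hat\Delta\|=O_P(\tau),\qquad\|a-H\hat v\|=O_P(\tau^{1/2}),\qquad(a-H\hat v)'\hat\Delta=O_P\{\tau^{1+\nu}+(\tau/m)^{1/2}\}.$$

*Proof.* The first claim follows from Lemma 3. Put $\bar H=E(\hat H_j\mid B_1)$. By (A2),
$$\|\bar H-H\|\le C(\|\hat\Delta\|+\tau)^\nu=O_P(\tau^\nu).$$

Given $B_1$ and a unit vector $u$, the quantity $u'\hat H_ju$ is an average of $m$ nonnegative i.i.d. variables with $r$th moments at most $Cr!(C/\tau)^{r-1}$. Apply Bernstein's inequality over a $1/4$-net of the sphere with at most $9^p$ points. This gives
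$$\|\hat H_j-\bar H\|=O_P[\{p/(m\tau)\}^{1/2}+p/(m\tau)]=O_P(\tau^{1/2}).$$
Hence $\|A\|=O_P(1)$ and $\|I-HA\|=O_P(\tau^{1/2})$. The second claim now follows from the identity
$$a-H\hat v=(I-HA)^2a+HA(\hat H_3-H)Aa .$$

Multiply this identity by $\hat\Delta'$. The first term is $O_P(\tau^2)$. The second is $u_1'(\hat H_3-H)u_2$, where $u_1=AH\hat\Delta$ and $u_2=Aa$ depend only on $B_1$ and $B_2$. Its conditional mean is $O_P(\tau^{1+\nu})$. Its conditional variance is at most $C\|u_1\|^2\|u_2\|^2/(m\tau)=O_P(\tau/m)$. □

For the next lemma we use Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014). Let a class $\mathcal F$ with envelope $F$ have uniform $L^2$ covering numbers at most $(A_0/t)^{V_0}$ at radius $t\|F\|_2$, where $A_0\ge e$ and $V_0\ge1$. Suppose that $\sup_{\mathcal F}Eh^2\le\varsigma^2\le EF^2$, and put $\ell=\log(A_0\|F\|_2/\varsigma)$. Then, for $N$ i.i.d. observations and an absolute constant $C_1$,
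$$E\sup_{h\in\mathcal F}\Big|\frac1N\sum_i h_i-Eh\Big|\le C_1\Big\{\varsigma\Big(\frac{V_0\ell}N\Big)^{1/2}+\frac{V_0\ell}{N}\big\|\max_iF_i\big\|_2\Big\}.\tag{A.3}$$

**Lemma 5.** *For $\|u\|\le1$, $0<r\le1$, $p\le N$ and large $n$,*
$$E\sup_{\|\Delta\|\le r}\Big|\frac1N\sum_{i\in B_4}\psi_{\Delta,i}-E\psi_\Delta\Big|\le C\Big\{\Big(\frac{pr}N\Big)^{1/2}+\frac{p\log^{3/2}n}N\Big\}.$$

*Proof.* Let $J$ be the least integer with $2^J\ge\log n$. Split the sample space into
$$S_0=\{|e|\le r\},\qquad S_j=\{2^{j-1}r<|e|\le2^jr\}\ \ (1\le j\le J),\qquad S_\infty=\{|e|>2^Jr\}.$$
The sets $\{e\le x'\Delta\}$ form a VC class of dimension at most $p+1$. So each class $\{\psi_\Delta1_{S_j}\}$ satisfies the covering condition with $V_0=Cp$ and $A_0$ absolute, for any envelope at least $2|u'x|1_{S_j}$.

Note that $\psi_\Delta\ne0$ forces $|e|\le|x'\Delta|$. For $1\le j\le J$, the density bound and the Cauchy–Schwarz inequality give
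$$E\psi_\Delta^21_{S_j}\le C2^jr\,P(|x'\Delta|>2^{j-1}r)^{1/2}\le C_0r4^{-j}=:\varsigma_j^2 .$$
The final bound also holds for $j=0$, by (A.2). Take the envelope $F=2|u'x|1_{S_j}+(C_02^jr)^{1/2}$. Then
$$\varsigma_j^2\le EF^2\le C2^jr,\qquad \ell\le C(j+1),\qquad \big\|\max_iF_i\big\|_2\le C(\log n)^{1/2}.$$
Summing (A.3) over $0\le j\le J$ gives at most $C(pr/N)^{1/2}+CJ^2p(\log n)^{1/2}/N$, and $J^2\le C\log n$.

On $S_\infty$ the second moments are at most $C\exp\{-4^J/(2K)\}\le n^{-2}$. Using (A.3) with $\varsigma=1/n$ and $F=2|u'x|+1$ bounds this part by $Cp\log^{3/2}n/N$. □

**Proof of Theorem 3.** Put $\rho=c_2/\sqrt N$. In both parts, $\rho\to0$ and $\tau\to0$.

Let $X_4$ be the design of $B_4$. Bernstein's inequality on a net, as in Lemma 4, gives $\|X_4\|\le C\sqrt N$ with probability tending to one. The vector $-X_4's(b)/N$ is a subgradient at $b$ of the LAD criterion of $B_4$. If $b$ passes the second test in (2.1), this subgradient has norm at most $C\rho$. By Lemma 3, all such $b$ satisfy $\|b-\beta\|=O_P(\rho)$.

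Condition on the pilot blocks and apply (A.2) and Lemma 5, with $u$ proportional to $\hat v$ and $r$ a large multiple of $\rho$. Use Lemma 4 to replace $H\hat v$ by $a$, and note that $(p/N)^{1/2}\le\rho$. Uniformly over the accepted $b$, we obtain
$$2a'(b-\beta)=T(\beta)-T(b)+O_P(r_n),\qquad r_n=\rho\tau^{1/2}+\rho^{3/2}+\frac{p\log^{3/2}n}N .$$
Since $|T(b)|\le c_1/N$ and $T(\beta)$ does not depend on $b$,
$$|I_n|\le c_1/N+O_P(r_n).\tag{A.4}$$
Moreover, $\|\hat v-v\|=o_P(1)$ by Lemma 4. Conditional moment bounds therefore give
$$N^{-1}\sum_{B_4}w_i^2=\sigma^2+o_P(1),\qquad \max_{B_4}|w_i|=o_P(\sqrt N).\tag{A.5}$$

In part 1, $\rho=O\{(p/n)^{1/2}+\varepsilon\}$. Since $p\log^6n\le n$, it follows that $r_n=O\{(p/n)^{3/4}+\varepsilon\}$. Hoeffding's inequality gives
$$c_1\le\varepsilon\sum|w_i|+\Big\{2\log(2/\alpha_1)\sum w_i^2\Big\}^{1/2},$$
so $c_1/N=O_P(\varepsilon+n^{-1/2})$. Part 1 follows from (A.4).

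In part 2, $(p/n)^{3/4}=o(n^{-1/2})$. Hence $r_n=o(n^{-1/2})$ when $m/n$ and $\alpha_2$ decrease slowly enough. By (A.5) and the Berry–Esseen theorem, $c_1/(\sigma\sqrt N)\to\Phi^{-1}(1-\alpha/2)$ in probability. Since $N/n\to1$, (A.4) gives the claim. □

**Proof of Theorem 4.** Given the pilot blocks, (A.2) shows that $T(\hat\beta)-T(\beta)$ has mean $-2\hat v'H\hat\Delta+O_P(\tau^{1+\nu})$ and variance $O_P(\tau/N)$. Therefore,
$$\hat\theta-\theta=\tfrac12T(\beta)+(a-H\hat v)'\hat\Delta+O_P\{\tau^{1+\nu}+(\tau/N)^{1/2}\}.$$
Replacing $\hat v$ by $v$ in $T(\beta)$ changes it by a conditionally centered term with variance $O_P(\tau/N)$. By Lemma 4,
$$\hat\theta-\theta=\frac1{2N}\sum_{i\in B_4}v'x_i\,s_i(\beta)+O_P\{\tau^{1+\nu}+(\tau/m)^{1/2}\}.$$
Part 1 is immediate. Under the conditions of part 2 the remainder is $o_P(n^{-1/2})$, and Lyapunov's theorem applies to the sum. The statement about the estimated variance follows as in (A.5). □
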